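# Exact limits of wideband localization in unknown multipath

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen and Win bound the error of unbiased position estimators when the number of paths is known. Their bound depends on a path-overlap coefficient χ, for which they prove 0 ≤ χ ≤ 1. We compute the exact supremum of χ over all channels whose echoes lag the direct path by at least Δ. We then allow arbitrary estimators and an unknown, unbounded number of paths. The mean squared error can be O(1/SNR) if and only if Δ > 0 and the pulse satisfies the Paley–Wiener condition. In that case we find the exact asymptotic constant and attain it. For band-limited and Gaussian pulses the minimax error decays more slowly than every power of the SNR, and we determine its rate.

## 1. Model and previous results

Let $s\in H^1(\mathbb R)$ be a real nonzero pulse with transform $S(\omega)=\int s(t)e^{-i\omega t}dt$. Write $T_us=s(\cdot-u)$. The symbol $\|\cdot\|$ denotes the $L^2$ norm of a function or the total variation of a measure.

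An agent at $p\in\mathbb R^d$ receives from the line-of-sight anchor $p_k$, $1\le k\le K$, the waveform

$$r_k=\alpha_kT_{\tau_k(p)}(s+s*m_k)+\sigma n_k,\qquad \tau_k(p)=|p-p_k|/c .$$

The $n_k$ are independent standard white noises on $\mathbb R$, and $\sigma^2=N_0/2$. The echoes are described by a finitely supported real measure $m_k$ on $(0,\infty)$. Its atoms sit at the excess delays, and their masses are the relative amplitudes. This is the model of [1], with the whole waveform observed. Put $q_k=(p-p_k)/|p-p_k|$.

**Shen–Win [1, Theorem 1].** *When the number of paths is known, the equivalent Fisher information for $p$ is*

$$J_e=\frac{\|s'\|^2}{\sigma^2c^2}\sum_k(1-\chi_k)\alpha_k^2q_kq_k^{\mathsf T},\qquad 0\le\chi_k\le1 .$$

Unbiased estimators therefore have mean squared error at least $\operatorname{tr}J_e^{-1}$, the squared position error bound (SPEB). The Schur complement that defines $\chi_k$ is a squared distance:

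$$(1-\chi_k)\|s'\|^2=\operatorname{dist}^2\big(s',\operatorname{span}\{s,\ T_us,\ T_us':u\in\operatorname{supp}m_k\}\big).\tag{1}$$

The closest later results are of two kinds.

* **Statistical echo models.** Leitinger et al. [2] add Gaussian diffuse multipath with a known power profile. Gifford, Dardari and Win [3] and Li et al. [4] give further bounds under statistical channel models.
* **A bounded number of paths.** Batenkov, Goldman and Yomdin [5] find minimax orders for a fixed number of clustered spikes. Wen et al. [6] determine the Bayes risk up to constants for each fixed number, and give guarantees when that number has a known upper bound.

Minimax rates for change points under convolution [7] are related, but assume smoothness away from the change point. To my knowledge, neither the sharp range of χ nor the minimax error with arbitrarily many deterministic paths was known.

## 2. New results

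The Paley–Wiener condition is

$$\int\frac{\ln|S(\omega)|}{1+\omega^2}\,d\omega>-\infty.\tag{PW}$$

Every time-limited pulse satisfies it. Under (PW), let $h$ be the minimum-phase pulse with amplitude spectrum $|S|$. It is real, vanishes on $(-\infty,0]$, and has Laplace transform

$$\exp\Big(\frac1\pi\int\frac{z\ln|S(\omega)|}{z^2+\omega^2}\,d\omega\Big).$$

For $\Delta>0$ define

$$I(\Delta)=\int_0^\Delta h'^2-\frac{h(\Delta)^4}{4\int_0^\Delta h^2}.\tag{2}$$

Set $I(\Delta)=0$ if $\Delta=0$ or if (PW) fails.

**Theorem 1 (sharp overlap bound).** *Over all channels with $\operatorname{supp}m\subset[\Delta,\infty)$,*

$$\sup\chi=1-I(\Delta)/\|s'\|^2 .$$

*Moreover, $I(\Delta)>0$ if and only if $\Delta>0$ and (PW) holds.*

For example, the symmetric triangular pulse on $[0,T_s]$ is minimum-phase. For $\Delta\le T_s/2$ it satisfies the sharp bound $1-\chi\ge\Delta/(4T_s)$, however many paths there are.

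For the statistical results, let $p$ range over a set $P$ that is the closure of a nonempty bounded open set and contains no anchor. Assume that $\tau=(\tau_k)_k$ is injective on $P$ and that the $q_k$ span $\mathbb R^d$ at each $p\in P$. By compactness,

$$|p-p'|=O(|\tau(p)-\tau(p')|)\quad\text{on }P.\tag{3}$$

Fix $0<a<A$ and $0<\rho\le\infty$. Let $\Theta$ consist of all $\theta=(p,(\alpha_k),(m_k))$ with

$$p\in P,\qquad a\le|\alpha_k|\le A,\qquad \operatorname{supp}m_k\subset[\Delta,\infty),\qquad\|m_k\|\le\rho .$$

Neighbourhoods in $\Theta$ use total variation for the $m_k$. Call $\theta$ *interior* if $p\in\operatorname{int}P$, $a<|\alpha_k|<A$ and $\|m_k\|<\rho$ for all $k$. Define

$$\mathcal R(\sigma)=\inf_{\hat p}\sup_\Theta\mathbb E|\hat p-p|^2,\qquad V(\theta)=\frac{c^2}{I(\Delta)}\operatorname{tr}\Big(\sum_k\alpha_k^2q_kq_k^{\mathsf T}\Big)^{-1}\in(0,\infty].$$

All asymptotics are as $\sigma\to0$.

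**Theorem 2 (exact minimax constant).**

*(a) For every interior $\theta_0$ and every neighbourhood $\mathcal U$ of it,*

$$\liminf\ \sigma^{-2}\inf_{\hat p}\sup_{\mathcal U}\mathbb E|\hat p-p|^2\ge V(\theta_0).$$

*(b) If $I(\Delta)>0$, there are estimators with $\mathbb E|\hat p-p|^2\le\sigma^2(V(\theta)+o(1))$ uniformly on $\Theta$, even for $\rho=\infty$.*

*Hence $\mathcal R\sim\sigma^2\max_\Theta V$ if $I(\Delta)>0$, and $\mathcal R/\sigma^2\to\infty$ otherwise.*

By Theorem 1, $\sigma^2V(\theta)$ is at least the SPEB at every $\theta\in\Theta$. Part (a) applies near every interior channel, including a channel with no echoes.

The last theorem treats the main pulses for which (PW) fails. Suppose that $S$ is bounded and satisfies one of the following.

* **(B)** $S$ vanishes outside a finite union $F=-F$ of bounded intervals and is nonzero almost everywhere on $F$.
* **(E$_\nu$)** $\ln|S(\omega)|\sim-b|\omega|^\nu$ as $|\omega|\to\infty$, where $b>0$ and $\nu\ge1$.

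The rate is governed by the Shannon integral

$$C_\sigma=\frac1{2\pi}\int\ln\big(1+|S(\omega)|^2/\sigma^2\big)\,d\omega .$$

**Theorem 3 (rates when (PW) fails).**

*(a) Let $\Delta>0$ and $\rho<\infty$. Under (B), or under (E$_\nu$) with $\nu>1$,*

$$\mathcal R=\exp\big(-(4+o(1))\sqrt{\Delta C_\sigma}\big).$$

*Under (E$_1$),*

$$\mathcal R=\sigma^{\frac4\pi\arccos(e^{-\pi\Delta/(2b)})+o(1)}.$$

*(b) Let $\Delta=0$ and $\rho<1$. In all these cases $\mathcal R\asymp C_\sigma^{-2}$.*

For a pulse occupying the frequencies up to $f_0$ hertz, part (a) gives

$$\mathcal R=\exp\Big(-(1+o(1))\sqrt{32f_0\Delta\ln\sigma^{-2}}\Big),$$

and part (b) gives $\mathcal R\asymp(\ln\sigma^{-2})^{-2}$. For untruncated Gaussian derivatives, the pulse shape used in the numerical section of [1], $C_\sigma\asymp(\ln\sigma^{-2})^{3/2}$. In contrast, the SPEB of each fixed channel is proportional to $\sigma^2$.

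The condition $\rho<1$ in (b) is necessary, because $m=-\delta_\varepsilon$ cancels the signal as $\varepsilon\to0$.

The proofs use several classical ideas: spectral factorization and prediction theory [8], the whitened matched filter [9], leading-edge detection [10], and least favourable submodels with one-step estimation [11].

## 3. Proof of Theorem 1

Let $\mathcal V_\Delta$ be the closed span of $\{T_us:u\ge\Delta\}$. We use two classical facts [8].

* **Beurling–Lax.** Under (PW), the translates $T_uh$, $u\ge0$, have closed span $L^2[0,\infty)$.
* **Krein.** If (PW) fails, $\mathcal V_\Delta$ contains every translate of $s$.

Difference quotients show that $T_us'\in\mathcal V_\Delta$ for $u\ge\Delta$. Finite combinations of translates are dense in $\mathcal V_\Delta$. So (1) gives

$$\inf(1-\chi)\|s'\|^2=\operatorname{dist}^2(s',\mathbb Rs+\mathcal V_\Delta).\tag{4}$$

If $\Delta=0$ or (PW) fails, then $s'\in\mathcal V_\Delta$ and (4) is zero.

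Otherwise let $U$ be the Fourier multiplier $\hat h/S$. It has modulus one, so it is a real unitary operator commuting with translations. We have $Us=h$, $Us'=h'$ and $U\mathcal V_\Delta=L^2[\Delta,\infty)$. Thus (4) equals

$$\min_\kappa\int_0^\Delta(h'-\kappa h)^2 .$$

Since $h\in H^1(\mathbb R)$, we have $h(0)=0$ and $\int_0^\Delta hh'=h(\Delta)^2/2$. By Beurling–Lax, $h\not\equiv0$ on $[0,\Delta]$. Minimizing over $\kappa$ gives (2). If the minimum were zero, then $h'=\kappa h$ and $h(0)=0$ would force $h\equiv0$ on $[0,\Delta]$. ∎

## 4. Proof of Theorem 2

### (a) Converse

Fix $\varepsilon>0$, and let $p_0,\alpha_k,m_k$ be the components of $\theta_0$. For a number $\kappa_k$ and a finitely supported measure $\mu_k$ on $[\Delta,\infty)\setminus\{0\}$, put

$$x_k(u)=\alpha_k(1+\kappa_ku)\,T_{\tau_k(p_0)+u}\big(s+s*(m_k+u\mu_k)\big).$$

This is a $C^1$ curve in $L^2$, and

$$x_k'(0)=-\alpha_kT_{\tau_k(p_0)}\big[s'-\kappa_ks+(s'-\kappa_ks)*m_k-s*\mu_k\big].$$

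The term $(s'-\kappa_ks)*m_k$ lies in $\mathcal V_\Delta$, and the functions $s*\mu_k$ are dense there. By (4) we can choose $\kappa_k,\mu_k$ so that $\|x_k'(0)\|^2<\alpha_k^2(I(\Delta)+\varepsilon)$.

Consider the submodel with means $x_k(\tau_k(p)-\tau_k(p_0))$. For $p$ in a small ball about $p_0$, it lies in $\mathcal U$. On that ball its Fisher matrix satisfies

$$J(p)\preceq\frac{I(\Delta)+2\varepsilon}{\sigma^2c^2}\sum_k\alpha_k^2q_k(p_0)q_k(p_0)^{\mathsf T}.$$

Fix a smooth prior $\pi$, compactly supported in the ball, with finite Fisher matrix $J_\pi$. The van Trees inequality [12] states that every estimator has Bayes risk at least $\operatorname{tr}(\int J\,d\pi+J_\pi)^{-1}$. Divide by $\sigma^2$, let $\sigma\to0$, and then let $\varepsilon\to0$. ∎

### (b) Achievability

Fix a small $\varepsilon>0$. Constants in $O(\cdot)$ below do not depend on $\varepsilon$, $\sigma$ or $\theta$. Call an event *negligible* if, for fixed $\varepsilon$, its probability is exponentially small in $\sigma^{-2}$, uniformly on $\Theta$.

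Consider one anchor and apply $U$. The result is

$$y=\alpha T_\tau h+e+\sigma n,$$

where $n$ is white noise and the echo term $e$ vanishes before $\tau+\Delta$. With an auxiliary independent white noise $n'$, form

$$y^{(1)}=y+\sigma\varepsilon^{-1/2}n',\qquad y^{(2)}=y-\sigma\varepsilon^{1/2}n' .$$

These are independent, and $y^{(2)}$ has noise level $\sigma'=\sigma\sqrt{1+\varepsilon}$.

**Test functions.** By continuity, choose $0<\Delta'<\Delta$ with $|I(\Delta')/I(\Delta)-1|\le\varepsilon$. Apply Gram–Schmidt to $h1_{[0,\Delta']}$ and $-h'1_{[0,\Delta']}$ to get $e_0,e_1$. The functions $F_j(u)=\langle T_uh,e_j\rangle$ are $C^1$, with

$$F_0(0)>0,\qquad F_1(0)=0,\qquad F_1'(0)=\sqrt{I(\Delta')}.$$

Put $H=F_1/F_0$. Choose $0<\eta\le\min(\varepsilon,\Delta-\Delta')$ so small that, on $[-2\eta,2\eta]$, we have $|H|\le\varepsilon$ and both $F_0$ and $H'$ are within a factor $1\pm\varepsilon$ of their values at $0$.

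**Pilot estimate.** Let $e_*=h1_{[0,\eta/2]}\ne0$. Choose $0<\eta'\le\eta/2$ such that $\langle T_uh,e_*\rangle\ge\|e_*\|^2/2$ for $|u|\le\eta'$. Take a finite grid that meets $[\tau-\eta',\tau]$ for every possible delay $\tau$. Let $\tilde\tau$ be the first grid point $t$ with

$$|\langle y^{(1)},T_te_*\rangle|>a\|e_*\|^2/4,$$

or any grid point if there is none.

The mean of this statistic is zero for $t\le\tau-\eta/2$. For $t\in[\tau-\eta',\tau]$ the echoes miss the window, so the mean has modulus at least $a\|e_*\|^2/2$. Hence $u=\tau-\tilde\tau$ satisfies $|u|\le\eta$ outside a negligible event.

**Refinement.** When $|u|\le\eta$, the support of $T_{\tilde\tau}e_j$ ends by time $\tau+\Delta$. Therefore

$$Z_j:=\langle y^{(2)},T_{\tilde\tau}e_j\rangle=\alpha F_j(u)+\sigma'\xi_j\qquad(j=0,1),$$

where $\xi_0,\xi_1$ are independent standard normals, independent of the pilot.

Put $\hat\tau=\tilde\tau+H^{-1}(Z_1/Z_0)$ if $Z_1/Z_0\in H([-2\eta,2\eta])$, and $\hat\tau=\tilde\tau$ otherwise. Outside a negligible event, the first case occurs and $Z_0=\alpha F_0(0)(1+O(\varepsilon))$. The mean value theorem then gives, for some $|u^*|\le2\eta$,

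$$\hat\tau-\tau=\frac{\sigma'(\xi_1-H(u)\xi_0)}{Z_0H'(u^*)}=\frac{\sigma\xi_1}{\alpha\sqrt{I(\Delta)}}+O\big(\varepsilon\sigma(|\xi_0|+|\xi_1|)\big).\tag{5}$$

On the same event $|\hat\tau-\tau|\le3\varepsilon$. Let $\hat\alpha$ be $|Z_0|/F_0(0)$ clipped to $[a,A]$. Then $\hat\alpha=|\alpha|(1+O(\varepsilon))$ on this event.

**Combining the anchors.** Now let $\hat\tau$ be the vector of all $K$ estimates. Let $\tilde p$ be a measurable minimizer of $|\hat\tau-\tau(\cdot)|$ on $P$. With $X=D\tau(\tilde p)$ and $W=\operatorname{diag}(\hat\alpha_k^2)$, set

$$\hat p=\tilde p+(X^{\mathsf T}WX)^{-1}X^{\mathsf T}W(\hat\tau-\tau(\tilde p)).$$

By (3), $|\tilde p-p|=O(|\hat\tau-\tau(p)|)$. Put $X_0=D\tau(p)$, whose rows are $q_k^{\mathsf T}/c$, and $W_0=\operatorname{diag}(\alpha_k^2)$. Outside a negligible event, Taylor's formula gives

$$\hat p-p=(X_0^{\mathsf T}W_0X_0)^{-1}X_0^{\mathsf T}W_0(\hat\tau-\tau(p))+O(\varepsilon|\hat\tau-\tau(p)|).$$

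The estimator is always bounded, and the noises at different anchors are independent. So (5) yields

$$\mathbb E|\hat p-p|^2\le\sigma^2\big(V(\theta)+O(\varepsilon)+o(1)\big)$$

uniformly on $\Theta$. Let $\varepsilon\to0$ sufficiently slowly with $\sigma$. Averaging $\hat p$ over the auxiliary noise removes the randomization without increasing the risk. ∎

## 5. A leading-edge lemma

Both halves of Theorem 3 rest on the growth of one function, defined below.

Put $N=\ln(1/\sigma)$. Let $\Omega=1$ under (B) and $\Omega=N^{1/\nu}$ under (E$_\nu$). Consider a family of even weights $w\ge0$, indexed by $\sigma$, each of them bounded. Call it *admissible* if

$$w(\Omega x)/(2N)\to u(x)\not\equiv0\quad\text{in }L^1((1+x^2)dx).$$

Under (E$_1$) we also require $u=(1-b_0|x|)_+$ for some $b_0>0$.

The weight $w_\sigma=\ln(1+|S|^2/\sigma^2)$ is admissible by dominated convergence, with $u=1_F$ or $u=(1-b|x|^\nu)_+$. For domination in the second case, note that $|S|^2=O(e^{-b|\omega|^\nu})$. This gives $w_\sigma(\Omega x)=O\big(N\ln(1+e^{2-b|x|^\nu})\big)$ for $N\ge1$.

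For an admissible $w$, put $C=\frac1{2\pi}\int w$ and $C_2=\frac1{2\pi}\int\omega^2w$. Then

$$C\sim\frac{N\Omega}{\pi}\int u,\qquad C_2/C^2=O(\Omega/N).\tag{6}$$

Define $\ell(t)=\frac1{2\pi}\int w(\omega)\cos\omega t\,d\omega$ for $t\ge0$, and $\ell(t)=0$ for $t<0$. Its Laplace transform is

$$L(z)=\frac1{2\pi}\int\frac{w(\omega)}{z-i\omega}\,d\omega,\qquad\operatorname{Re}z>0 .$$

Thus $\operatorname{Re}L$ is the Poisson integral of $w/2$. On $[0,\infty)$ we have $|\ell|\le\ell(0)=C$ and $|\ell'|\le\sqrt{CC_2}$. Integration by parts gives

$$|zL(z)-C|\le\sqrt{CC_2}/\operatorname{Re}z.\tag{7}$$

The function we need is

$$\varphi=\sum_{n\ge1}\frac{\ell^{*n}}{n!}\in C^1[0,\infty),$$

whose Laplace transform is $e^L-1$. Define a scale $\lambda\asymp\sqrt C$ and a profile $g$ as follows.

* Under (B), or (E$_\nu$) with $\nu>1$: $\lambda=\sqrt C$ and $g(t)=2\sqrt t$.
* Under (E$_1$): $\lambda=N$ and $g(t)=\frac2\pi\arccos e^{-\pi t/(2b_0)}$.

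In both cases $g'$ is positive and strictly decreasing. Finally, let $B(x)=\sum_{n\ge0}x^n/(n!(n+1)!)$.

**Lemma 4.** *For every admissible family:*

1. *$|\varphi(t)|\le CB(Ct)$, and $\varphi(x/C)/C\to B(x)$ for each fixed $x\ge0$.*
2. *For $\Delta>0$, $\sup_{[0,\Delta]}|\varphi|\le e^{\lambda(g(\Delta)+o(1))}$.*
3. *Uniformly on compact subsets of $(0,\infty)$, $\varphi(t)=e^{\lambda(g(t)+o(1))}$ and $\varphi'(t)/\varphi(t)=\lambda(g'(t)+o(1))$.*

*Proof.* We have $|\ell^{*n}(t)|\le C^nt^{n-1}/(n-1)!$. The bound on $\ell'$ and (6) show that $\ell/C\to1$ uniformly on $[0,x/C]$. Summation and dominated convergence prove part 1.

Put $G(\zeta)=L(\lambda\zeta)/\lambda$. On each half-plane $\operatorname{Re}\zeta\ge x_0>0$, the function $\zeta G(\zeta)$ is uniformly bounded by (6) and (7). On such half-planes $G$ converges uniformly, with its derivatives, to a limit $G_0$.

Outside the case (E$_1$), (6) and (7) give $G_0(\zeta)=1/\zeta$. Under (E$_1$), admissibility gives

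$$G_0(\zeta)=\frac1\pi\int\frac{(1-b_0|x|)_+}{\zeta-ix}\,dx .$$

In that case, for real $x>0$,

$$G_0'(x)=-\frac{b_0}\pi\ln\big(1+(b_0x)^{-2}\big),\qquad G_0(x)=\frac2\pi\arctan\frac1{b_0x}+xG_0'(x).$$

In both cases $G_0$ and $G_0''$ are positive on $(0,\infty)$, and

$$\min_{x>0}\,(tx+G_0(x))=g(t),\quad\text{attained at }x=g'(t).$$

Also $\operatorname{Re}G_0(x+iy)$ is strictly decreasing in $|y|$. Indeed, it is a multiple of the Poisson kernel, or the Poisson integral of a mixture of indicators of centred intervals.

Let $\varphi_*=\varphi-\ell-\frac12\ell*\ell$. On bounded intervals, the subtracted terms and their derivatives are bounded by a power of $\lambda$. So it suffices to prove parts 2 and 3 for $\varphi_*$. Its transform $E=e^L-1-L-L^2/2$ satisfies $|E|\le|L|^3e^{\operatorname{Re}L}/6$. For $j=0,1$ and $x>0$ we therefore have the absolutely convergent inversion formula

$$\varphi_*^{(j)}(t)=\frac{\lambda^{j+1}}{2\pi}\int(x+iy)^je^{\lambda t(x+iy)}E(\lambda(x+iy))\,dy.\tag{8}$$

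Taking $j=0$ and $x=g'(\Delta)$ and bounding absolute values proves part 2.

For part 3, choose the real solution $x=g'(t)+o(1)$ of $t+G'(x)=0$, and fix a small $y_0>0$. For $|y|\ge y_0$ we have $\operatorname{Re}G(x+iy)\le G(x)-c_1$ with some $c_1>0$. This range contributes $O(\lambda^5e^{\lambda(tx+G(x)-c_1)})$ to (8).

For $|y|\le y_0$, replacing $E$ by $e^L$ costs $O(\lambda^4e^{\lambda tx})$. The exponent in the integrand then becomes

$$\lambda\big[tx+G(x)-\tfrac12G''(x)y^2+O(|y|^3)\big].$$

Rescale $y$ by $\sqrt\lambda$ and apply dominated convergence. Uniformly for $t$ in the compact set,

$$\varphi_*^{(j)}(t)=(1+o(1))(\lambda x)^j\sqrt{\frac{\lambda}{2\pi G''(x)}}\;e^{\lambda(tx+G(x))}.$$

This proves part 3. ∎

With $w=w_\sigma$, Theorem 3(a) is the statement $\mathcal R=e^{-2\lambda(g(\Delta)+o(1))}$.

## 6. Theorem 3: upper bounds

Take $w=w_\sigma$, so that $C=C_\sigma$, and put $\Phi=e^L$. Almost everywhere on the imaginary axis, $|\Phi|^2=1+|S|^2/\sigma^2$. Pass each waveform through the real $L^2$ filter with frequency response $\bar S/(\sigma^2\bar\Phi)$. The output is

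$$y=\alpha T_\tau(f+f*m)+\tilde n,$$

where $f$ is continuous and

$$\hat f=\frac{|S|^2}{\sigma^2\bar\Phi}=(\Phi-1)+\overline{(1-1/\Phi)} .$$

**The filtered pulse.** The function $L$ lies in the Hardy space $H^2$ and has bounded real part. Hence $\Phi-1$ and $1-1/\Phi$ lie in $H^2$. They are the transforms of $\varphi$ and of $\psi=-\sum_{n\ge1}(-\ell)^{*n}/n!$. So $f(t)=\varphi(t)$ and $f(-t)=\psi(t)$ for $t\ge0$.

The continuous $L^2$ function $\psi(|t|)$ has Fourier transform $2\operatorname{Re}(1-1/\Phi)\ge0$. It is therefore positive definite, and $|\psi|\le\psi(0)=C$. In summary,

$$|f|\le C\ \text{ on }(-\infty,0],\qquad f=\varphi\ \text{ on }[0,\infty).\tag{9}$$

**The filtered noise.** The stationary Gaussian process $\tilde n$ has spectral density $1-e^{-w}\le w$. Thus $\mathbb E\tilde n^2\le C$ and $\mathbb E\tilde n'^2\le C_2$.

Fix a compact interval $\mathcal J$ containing $[\tau-1,\tau+\Delta+1]$ for every possible $\tau$. The inequality

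$$\sup_{\mathcal J}\tilde n^2\le|\mathcal J|^{-1}\int_{\mathcal J}\tilde n^2+2\int_{\mathcal J}|\tilde n\tilde n'|$$

and (6) give $\mathbb E\sup_{\mathcal J}|\tilde n|=O(C^{3/4})$. By Gaussian concentration, the supremum exceeds its mean by $r$ with probability at most $e^{-r^2/(2C)}$. For small $\sigma$ we thus have $\sup_{\mathcal J}|\tilde n|\le C$, except with probability at most $e^{-C/8}$.

We keep all delay estimates in $\mathcal J$, using an arbitrary value when a rule below is undefined. The exceptional event then contributes $O(e^{-C/8})$ to the risk, which is smaller than both claimed rates. We work off this event. By (3) and a least-squares fit of $p$, it suffices to estimate each delay at the claimed rate.

Let $\tilde\tau$ be the first $t\in\mathcal J$ with

$$|y(t)|\ge(A+A\rho+2)C .$$

By (9), there is no crossing before $\tau$.

**The case $\Delta=0$, $\rho<1$.** Choose $x$ with $a(1-\rho)B(x)>A+A\rho+4$. Since $B\ge1$ is increasing, (9) and Lemma 4(1) give

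$$|y(\tau+x/C)|\ge C\big(a(1-\rho)B(x)-1-o(1)\big).$$

Hence $0\le\tilde\tau-\tau\le x/C$, and $\mathcal R=O(C^{-2})$.

**The case $\Delta>0$.** By (9),

$$|y(t)-\alpha f(t-\tau)|\le(A\rho+1)C\qquad(t\in\mathcal J,\ t\le\tau+\Delta).$$

Fix $0<\eta<\Delta/2$. Lemma 4(3) shows that $u=\tilde\tau-\tau\in[0,\eta]$ for small $\sigma$. With $t_1=\Delta-2\eta$ and $t_2=\Delta-\eta$, it also gives

$$\ln\frac{y(\tilde\tau+t_1)}{y(\tilde\tau+t_2)}=\ln\frac{\varphi(t_1+u)}{\varphi(t_2+u)}+O\big(e^{-\lambda(g(t_1)+o(1))}\big).$$

The first term on the right is a known function of $u\in[0,\eta]$. For small $\sigma$ its derivative is

$$\lambda\big(g'(t_1+u)-g'(t_2+u)+o(1)\big)\ge1 .$$

Choosing the best-fitting $\hat u\in[0,\eta]$ therefore recovers $u$, and hence $\tau$, with error $O(e^{-\lambda(g(t_1)+o(1))})$. Since $\eta$ is arbitrary, $\mathcal R\le e^{-2\lambda(g(\Delta)+o(1))}$. ∎

## 7. Theorem 3: lower bounds

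We construct echoes that imitate a shift of the direct path.

**Lemma 5.** *Let $\Lambda\ge1$, and let $m$ be a finite real measure on $[\Delta,\infty)$ with $\|m\|\le\Lambda$ and $\|s'+s*m\|\le\sigma\Lambda$. Then $\mathcal R\ge c_2\Lambda^{-2}$, where $c_2>0$ does not depend on $\sigma$, $m$ or $\Lambda$.*

*Proof.* Choose $p,p'\in P$ with $|p-p'|=c_3/\Lambda$. Take the constant $c_3>0$ small enough that

$$u_k:=|\tau_k(p)-\tau_k(p')|\le\min(\rho,1)/\Lambda .$$

Use $\alpha_k=a$ under both hypotheses. At anchor $k$, give the hypothesis with the later arrival no echoes. Give the other the echo density $m*1_{[0,u_k]}$, which is supported in $[\Delta,\infty)$ and has total variation at most $\rho$.

Since $s-T_us=s'*1_{[0,u]}$, the distance between the two mean waveforms is

$$a\|(s'+s*m)*1_{[0,u_k]}\|\le a\sigma .$$

Truncate the echo density, divide its support into short cells, and move each cell's mass to its right endpoint. This gives a finitely supported echo measure allowed in $\Theta$. Translation is continuous in $L^2$, so the change in the mean can be made smaller than $\sigma$.

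The two hypotheses now have Kullback–Leibler divergence at most $K(a+1)^2/2$. The sum of the error probabilities of any test between them is therefore bounded below by a positive constant. Le Cam's two-point argument gives a risk of at least a constant times $|p-p'|^2$. ∎

**Step 1: a regular weight.** Under (B), take $v=2Nu$, where $u\ge1_F$ is even, Lipschitz and compactly supported. Under (E$_\nu$), take $v=2(N-b'|\omega|^\nu)_+$ with $0<b'<b$. In both cases $v$ is admissible, and

$$\int\omega^2|S|^2e^{-v}\,d\omega=O(\sigma^2).\tag{10}$$

The weight is supported in $[-\Omega_1,\Omega_1]$ with $\Omega_1=O(\Omega)$, and $\|v'\|=O(N\Omega^{-1/2})$. Put

$$D=\frac1{2\pi}\int v\asymp N\Omega\asymp C_\sigma .$$

From now on $\ell,L,\varphi,\lambda,g$ refer to $v$. Take $\sigma$ small enough that $D\ge2\Omega_1$.

**Step 2: no gap.** Define

$$Q(z)=\frac{z^2e^{-L(z)}}{z+D},\qquad M(z)=Q(z)-z+2D .$$

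We show that $M$ is the Laplace transform of a function of $L^1$ norm $O(D)$.

The integral defining $L$ extends analytically to $|z|\ge2\Omega_1$. There $|L|\le2D/|z|$ and $|L'|\le4D/|z|^2$, and $zL(z)\to D$ at infinity. Hence $M$ is analytic on $|z|\ge2D$, vanishes at infinity, and is $O(D)$ on $|z|=2D$. The Schwarz lemma and Cauchy's estimate give

$$|M|=O(D^2/|z|),\qquad|M'|=O(D^2/|z|^2)\qquad(|z|\ge4D).\tag{11}$$

In the right half-plane $|Q|\le|z|$, so $|M|=O(D)$ there for $|z|\le4D$. Thus $M\in H^2$. It is the transform of a real $\mu\in L^2(0,\infty)$ with $\|\mu\|=O(D^{3/2})$.

By Plancherel, $\omega\mapsto L(i\omega)$ is in the Sobolev space $H^1$, and its derivative has norm at most $\|v'\|$. On the imaginary axis,

$$|M'|\le3+\omega^2|L'|/D .$$

The last term is at most $4$ for $|\omega|\ge2\Omega_1$. On $|\omega|\le2\Omega_1$ its $L^2$ norm is

$$O(\Omega^2\|v'\|/D)=O(\Omega^{1/2})=O(D^{1/2}).$$

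Use these bounds for $|\omega|\le4D$ and (11) elsewhere. This gives $\|t\mu(t)\|=O(D^{1/2})$. Splitting at $t=1/D$ and applying Cauchy–Schwarz, as in Carlson's inequality,

$$\int|\mu|\le D^{-1/2}\|\mu\|+D^{1/2}\|t\mu(t)\|=O(D).$$

So the measure $m_0=\mu\,dt-2D\delta_0$ has $\|m_0\|=O(D)$, and $\delta_0'+m_0$ has Laplace transform $Q$. Since $|Q(i\omega)|^2\le\omega^2e^{-v}$, (10) gives

$$\|s'+s*m_0\|=O(\sigma).\tag{12}$$

For $\Delta=0$, Lemma 5 with $\Lambda\asymp D\asymp C_\sigma$ completes the proof of Theorem 3(b).

**Step 3: opening a gap.** Let $\Delta>0$. The function $z/Q=(1+D/z)e^L$ is the transform of $\delta_0+\gamma$, where

$$\gamma(t)=\varphi(t)+D+D\int_0^t\varphi\qquad(t\ge0).$$

Therefore $(\delta_0'+m_0)*(\delta_0+\gamma)=\delta_0'$, as distributions supported in $[0,\infty)$. Put $\gamma_\Delta=\gamma1_{[0,\Delta]}$ and define

$$m=(\delta_0'+m_0)*(\delta_0+\gamma_\Delta)-\delta_0'=\gamma_\Delta'+m_0*(\delta_0+\gamma_\Delta).$$

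This is a finite real measure, because $\gamma$ is $C^1$ on $[0,\Delta]$. It also equals $-(\delta_0'+m_0)*(\gamma-\gamma_\Delta)$, so it is supported in $[\Delta,\infty)$.

The restriction of $\gamma_\Delta'$ to $[\Delta,\infty)$ is $-\gamma(\Delta)\delta_\Delta$. Together with (12), this gives

$$\|m\|\le|\gamma(\Delta)|+\|m_0\|\Big(1+\int_0^\Delta|\gamma|\Big),\qquad\|s'+s*m\|\le O(\sigma)\Big(1+\int_0^\Delta|\gamma|\Big).$$

By Lemma 4(2) and $D\asymp\lambda^2$, Lemma 5 applies with $\Lambda=e^{\lambda(g(\Delta)+o(1))}$. Hence

$$\mathcal R\ge e^{-2\lambda(g(\Delta)+o(1))}.$$

Finally let $\int u\downarrow|F|$ under (B), or $b'\uparrow b$ under (E$_\nu$). By (6) and the formulas for $g$, the limiting ratio of $\lambda g(\Delta)$ for $v$ to its value for $w_\sigma$ tends to $1$. The lower bound therefore matches Section 6, which proves Theorem 3(a). ∎

## 8. Scope

Theorems 2 and 3 do not contradict [1], where the receiver knows the number of paths. They measure the cost of not knowing it. Non-line-of-sight anchors with unknown positive biases can be added without changing $\mathcal R$ at the stated precision: the estimators ignore them, and the lower bounds hold their waveforms fixed.

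The results assume real amplitudes of either sign, as in [1], and no bound on the delay spread. The estimators know $\Delta$, $a$, $A$ and, in Theorem 3, $\rho$. For pulses satisfying (PW) with $\Delta=0$, we prove only that $\mathcal R/\sigma^2\to\infty$.
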